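# Statistical solutions: exact existence and representation theorems, and a Foias–Prodi solution that is not Vishik–Fursikov

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bronzi, Mondaini and Rosa gave sufficient conditions for an abstract evolution equation to have statistical solutions. We replace these by necessary and sufficient conditions. For equations with a coercive energy, we prove that a phase-space statistical solution comes from trajectories obeying the energy inequality if and only if it satisfies a joint energy–Liouville inequality.

The classical conditions do not suffice. For the three-dimensional Navier–Stokes equations with a force in $L^p_tL^2_x$, for some $p>1$, we construct a Foias–Prodi statistical solution that is not a Vishik–Fursikov statistical solution. The construction also gives a Leray–Hopf solution, with such a force, that violates the energy equality.

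## 1. Introduction

Let $I$ be an interval with left endpoint $0\in I$ and right endpoint $T\le\infty$. Let $X$ be a Hausdorff space, $\mathcal X=C_{\rm loc}(I,X)$ with the compact-open topology, and $\Pi_tu=u(t)$. For $\mathcal U\subset\mathcal X$, a *$\mathcal U$-trajectory statistical solution* is a tight (Radon) probability measure $\rho$ on $\mathcal X$ carried by a Borel subset of $\mathcal U$. Its family of marginals $(\Pi_t\rho)_{t\in I}$ is called *projected*.

### Previous results

The main theorem of Bronzi, Mondaini and Rosa [7, Theorem 3.1] says that every tight probability measure $\mu_0$ equals $\Pi_0\rho$ for some such $\rho$, provided that:

- **(H1)** $\Pi_0\mathcal U=X$;
- **(H2)** every tight probability measure on $X$ is inner regular with respect to a given family $\mathfrak K$ of compact sets;
- **(H3)** $\Pi_0^{-1}K\cap\mathcal U$ is compact for every $K\in\mathfrak K$.

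If $\mathcal U$ consists of solutions of $u_t=F(t,u)$, then under measurability and integrability assumptions the marginals solve the Liouville equation [7, Theorem 3.4]. These conditions are only sufficient, and the passage goes only from trajectories to phase space. The closest results I know are the following.

* **Existence.** Constructions by measurable selection go back to Arsen'ev and to Ladyzhenskaya–Vershik; see [7, 13]. Fanelli and Feireisl [10] use the Cardona–Kapitanski semiflow selection, which requires compact sets of solutions. Convergence of approximations is treated in [8].
* **The converse without energy.** Superposition principles lift solutions of the Liouville equation to measures on solutions of $u_t=F$. See Ambrosio–Trevisan [4], Stepanov–Trevisan [15] and Ammari–Farhat–Sohinger [5]. They do not give an energy inequality for the trajectories.
* **The converse for Navier–Stokes.** Foias, Rosa and Temam [11] asked whether every Foias–Prodi statistical solution is projected from a measure on Leray–Hopf solutions. For bounded supports, they characterized the projected ones as limits of convex combinations of Dirac masses on Leray–Hopf solutions. The survey [13] records the question as open.
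* **Energy equality.** Cheskidov and Luo [9] constructed energy jumps with forces in $L^{2-\varepsilon}_tH^{-1}_x$, short of the energy class $L^1_tL^2_x+L^2_tH^{-1}_x$. For forces in that class, nonuniqueness [1] and blow-up [12] are known, but those solutions satisfy the energy equality.

### Results

**Theorem A.** *Let $X$ be Hausdorff, $\mathcal U\subset\mathcal X$ arbitrary, and $\mu_0$ a tight probability measure on $X$. There is a $\mathcal U$-trajectory statistical solution with initial law $\mu_0$ if and only if*
$$\sup\{\mu_0(\Pi_0\mathcal K):\ \mathcal K\subset\mathcal U\text{ compact}\}=1.\tag{1}$$
*If $\mathcal U$ is Souslin (a continuous image of a Polish space), this holds if and only if $\mu_0$-almost every point lies in $\Pi_0\mathcal U$.*

Hypotheses (H1)–(H3) imply (1). They are used in [7, Theorem 3.4] only to produce $\rho$, so (1) can replace them there too. Theorem A follows from classical lifting arguments. The main new results are Theorems B and C.

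Consider the following setting **(E)**.

* $Y$ is a separable normed space, $X$ is continuously injected in $Y'_{w*}$, and $Z\subset X$ is Borel.
* The energy $e:X\to[0,\infty)$ has compact sublevel sets.
* $F:I\times Z\to Y'$ and $g:I\times Z\to\mathbb R$ are such that $g$ and each $\langle F,v\rangle$, $v\in Y$, are Lebesgue$\,\otimes\,$Borel measurable.

No continuity of $F$ or $g$ is assumed. With weak topologies on the phase spaces, (E) covers the three applications in [7].

Put $\Lambda=e+|g|+\|F\|_{Y'}$ on $I\times Z$. Outside $Z$ put $\Lambda=\infty$, $F=0$ and $g=0$. Let $\mathcal U$ be the set of $u\in\mathcal X$ such that $\Lambda(\cdot,u(\cdot))\in L^1_{\rm loc}(I)$ and
$$\langle u(t)-u(0),v\rangle=\int_0^t\langle F(\tau,u(\tau)),v\rangle\,d\tau,\qquad e(u(t))\le e(u(s))+\int_s^tg(\tau,u(\tau))\,d\tau.\tag{2}$$
The equation is required for all $t\in I$ and $v\in Y$. The inequality is required for $s=0$ and almost every $s$, and all $t>s$.

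A family $(\mu_t)_{t\in I}$ of Borel probability measures on $X$ is an *integrable curve* if:

* the law of $(\langle u,v_1\rangle,\dots,\langle u,v_k\rangle)$ under $\mu_t$ is narrowly continuous in $t$, for all $v_1,\dots,v_k\in Y$;
* $\int e\,d\mu_0<\infty$, and $t\mapsto\int\Lambda\,d\mu_t$ is in $L^1_{\rm loc}(I)$.

Let $\varphi\in C^1_b(\mathbb R^{1+k})$ satisfy $\partial_0\varphi\ge0$, and set
$$\Phi(u)=\varphi\big(e(u),\langle u,v_1\rangle,\dots,\langle u,v_k\rangle\big),\qquad \mathcal L\Phi=\partial_0\varphi\;g+\sum_{i=1}^k\partial_i\varphi\;\langle F,v_i\rangle .$$
The *joint inequality* requires, for all such $\Phi$ and all $0\le\theta\in C^1_c([0,T))$, that
$$\theta(0)\int\Phi\,d\mu_0+\int_I\!\int(\theta'\Phi+\theta\,\mathcal L\Phi)\,d\mu_t\,dt\ge0.\tag{J}$$
If $\varphi$ does not depend on the energy, (J) for $\pm\varphi$ is the Liouville equation. If $\varphi$ depends only on the energy, (J) is the usual strengthened mean energy inequality.

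**Theorem B.** *Assume (E).*

1. *A Borel probability measure $\mu_0$ is the initial law of a $\mathcal U$-trajectory statistical solution if and only if $\mu_0$-almost every datum has a solution in $\mathcal U$. In particular, (H2) and (H3) can be deleted.*
2. *An integrable curve is projected from a $\mathcal U$-trajectory statistical solution if and only if it satisfies (J).*
3. *Let $\int e\,d\mu_0<\infty$. An integrable curve satisfying (J) starts from $\mu_0$ if and only if $\int a_\omega\,d\mu_0<\infty$ for some continuous $\omega:I\to(0,\infty)$, where*
$$a_\omega(x)=\inf\Big\{\int_I\omega(t)\Lambda(t,u(t))\,dt:\ u\in\mathcal U,\ u(0)=x\Big\},\qquad\inf\emptyset=\infty.$$

Hypotheses (H2)–(H3) can fail under (E) even when (H1) holds. Take $X=\mathbb R$, $e=u^2$ and $g=2uF$, where $F=0$ for $u\le0$, $F=u/t$ for $0<u<t$, and $F=2$ otherwise. Every datum has a solution. The solutions $ct$, $0<c<1$, converge as $c\to1$ to a function that is not a solution, while (H2) forces $\{0\}\in\mathfrak K$.

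Now consider the Navier–Stokes equations $u_t+\nu Au+B(u,u)=f$ in a three-dimensional periodic box. As usual, $H$ and $V$ are the mean-zero solenoidal $L^2$ and $H^1$ spaces, with norms $|\cdot|$ and $\|\cdot\|$. For $f\in L^1_{\rm loc}(I;H)+L^2_{\rm loc}(I;V')$, take
$$X=H_w,\quad Y=Z=V,\quad e=|u|^2,\quad F=f-\nu Au-B(u,u),\quad g=2\langle f,u\rangle-2\nu\|u\|^2 .$$
Then $\mathcal U$ is the set of Leray–Hopf solutions. They exist for every datum in $H$, by the classical Galerkin construction.

A *Foias–Prodi solution* [11] is an integrable curve with locally bounded mean energy that solves the Liouville equation and has the following property. For every nonnegative nondecreasing $\psi\in C^1$ with bounded derivative, $\int\psi(e)\,d\mu_t$ is continuous at $t=0$, and
$$\int\psi(e)\,d\mu_t\le\int\psi(e)\,d\mu_s+\int_s^t\!\!\int\psi'(e)\,g\,d\mu_\tau\,d\tau\qquad(t>s)\tag{3}$$
for $s=0$ and for $s$ in a set of full measure independent of $\psi$. It is a *Vishik–Fursikov solution* if it is projected from a measure on Leray–Hopf solutions.

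By Theorem B, a Foias–Prodi solution is Vishik–Fursikov exactly when it satisfies (J). No bound on its support is needed. The next theorem shows that (J) is a real restriction.

**Theorem C.** *For every $\nu>0$ there are $T>T_*>0$, $p>1$, a force $f\in L^p(0,T;H)$, and weak solutions $u^1,u^2\in C([0,T];H_w)\cap L^2(0,T;V)$ with this force and smooth initial data, such that:*

1. *$u^1$ is a Leray–Hopf solution, strong on $[0,T_*)$, with $\lim_{t\uparrow T_*}|u^1(t)|=1$ and $u^1(T_*)=0$. In particular, the energy equality fails.*
2. *$\mu_t=\frac12(\delta_{u^1(t)}+\delta_{u^2(t)})$ is a Foias–Prodi solution but not a Vishik–Fursikov solution.*

Thus the Foias–Rosa–Temam question has a negative answer for forces in the energy class. The exponent $p$ is close to $1$. I do not obtain a counterexample with $f\in L^\infty_tH$, the standing assumption of [11], or with $f\in L^2_tV'$, as in [7]. Theorem B applies to both classes.

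## 2. Proofs of Theorems A and B

### Proof of Theorem A

Necessity of (1) follows from tightness, because $\mu_0(\Pi_0\mathcal K)\ge\rho(\mathcal K)$.

Assume (1). Write $\mu_0=\sum_n\mu^n$, where $\mu^n$ is a Radon measure carried by $\Pi_0\mathcal K_n$ and $\mathcal K_n\subset\mathcal U$ is compact. By Hahn–Banach, the functional $\phi\circ\Pi_0\mapsto\int\phi\,d\mu^n$, for $\phi\in C(\Pi_0\mathcal K_n)$, extends to $C(\mathcal K_n)$ with the same norm. The extension is positive, since its norm equals its value at $1$. It is therefore a Radon measure $\rho^n$ with $\Pi_0\rho^n=\mu^n$. Take $\rho=\sum_n\rho^n$.

Now let $\mathcal U=j(P)$, with $P$ Polish and $j$ continuous, and suppose that $\Pi_0\mathcal U$ has full measure. By Jankov's theorem [6, Theorem 6.9.1], the surjection $\Pi_0\circ j:P\to\Pi_0\mathcal U$ has a right inverse that is measurable for the $\sigma$-algebra generated by Souslin sets. This inverse is therefore $\mu_0$-measurable. It maps $\mu_0$ to a Borel probability measure on $P$, which is automatically tight. The image of that measure under $j$ is tight, is carried by a $\sigma$-compact subset of $\mathcal U$, and has initial law $\mu_0$. The converse is immediate from (1). ∎

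### Preliminaries for Theorem B

We use two elementary facts on an interval. Derivatives are distributional.

**(F1)** If $h$ is lower semicontinuous, locally integrable and $h'\le0$, then $h(t)\le h(s)$ for every Lebesgue point $s$ and every $t>s$. To see this, approach $t$ through Lebesgue points.

**(F2)** Let $y,b\in L^1_{\rm loc}$ take values in $\mathbb R^{1+k}$, with $y_0'\le b_0$ and $y_i'=b_i$ for $i\ge1$. If $\varphi\in C^1$ has bounded gradient and $\partial_0\varphi\ge0$, then $\varphi(y)'\le\nabla\varphi(y)\cdot b$. To see this, mollify $y$ and $b$, use the chain rule, and pass to the limit.

Fix a dense sequence $(v_i)_{i\ge1}$ in $Y$. The map $u\mapsto(\langle u,v_i\rangle)_i$ injects $X$ continuously into $\mathbb R^{\mathbb N}$ and is a homeomorphism on each set $\{e\le c\}$. It identifies $X$, as a measurable space, with a $\sigma$-compact subset of $\mathbb R^{\mathbb N}$. Every Borel probability measure on $X$ is tight, since $X$ is a countable union of metrizable compact sets.

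Set $e=\Lambda=\infty$ outside $X$. Then $e$ is lower semicontinuous on $\mathbb R^{\mathbb N}$. Write
$$y(u)=(e(u),\langle u,v_1\rangle,\dots),\qquad b(t,u)=(g,\langle F,v_1\rangle,\dots),$$
with coordinates indexed from $0$. After changing $F$ and $g$ on a null set of times, we may assume that $b$ is Borel. For $t<0$, set $b=0$ and extend all paths and curves of measures by their values at $0$.

Let $\mathcal C=C_{\rm loc}(I,\mathbb R^{\mathbb N})$, a Polish space. A path $x\in\mathcal C$ belongs to $\mathcal U$ if and only if
$$e(x(0))<\infty,\quad\Lambda(\cdot,x)\in L^1_{\rm loc}(I),\quad e(x)'\le b_0(\cdot,x),\quad x_i'=b_i(\cdot,x)\ \ (i\ge1),\tag{4}$$
with derivatives taken on $(-1,T)$. Indeed, (4) and (F1) give the inequality in (2). Hence $e(x)$ is locally bounded, so $x$ is continuous in $X$. The equation extends from the $v_i$ to all $v$ because $\|F\|_{Y'}$ is integrable along $x$. The other direction is clear.

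Conditions (4) can be checked with countably many test functions, so $\mathcal U$ is Borel in $\mathcal C$.

### Proof of B(1)

Let compact intervals $I_m$ increase to $I$. The set
$$P=\{(c,x)\in\mathbb N^{\mathbb N}\times\mathcal C:\ e(x(t))\le c_m\text{ for all }t\in I_m\text{ and all }m\}$$
is closed, hence Polish. The map $P\to\mathcal X$, $(c,x)\mapsto x$, is continuous, because each $c_m$ is locally constant and the two topologies agree on $\{e\le c_m\}$.

The set $\mathcal U$ is the image of a Borel subset of $P$, so it is Souslin. Theorem A now gives B(1).

We record a consequence. A Borel probability measure on $\mathcal C$ carried by $\mathcal U$ lifts to $P$ through the Borel functions $c_m(x)=\lceil\sup_{I_m}e(x)\rceil+1$. It therefore defines a $\mathcal U$-trajectory statistical solution.

### Proof of B(2)

For necessity, apply (F2) along each trajectory and integrate with respect to $\rho$.

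For sufficiency we adapt Ambrosio's smoothing proof of the superposition principle [3, Chapter 8]. The additional point is that (J) produces a flux of one sign in the energy variable. For superposition with a prescribed singular flux in finite dimensions, see [2].

**Step 1: a smooth continuity equation.** Fix $k$, and let $y^k,b^k$ consist of the coordinates $0,\dots,k$. Let $G$ be the centered Gaussian density on $\mathbb R^{1+k}$ with covariance $k^{-2}\mathrm{Id}$. Let $\vartheta$ be a smooth probability density supported in $(0,1/k)$. Define
$$(m,j)(t,z)=\iint\vartheta(t-s)\,G(z-y^k(u))\,\big(1,b^k(s,u)\big)\,d\mu_s(u)\,ds,$$
and, writing $z=(z_0,z')$,
$$Q(t,z)=\int_{z_0}^\infty(\partial_tm+\operatorname{div}j)(t,r,z')\,dr.$$
These functions are smooth, and $m>0$.

The function $\varphi(y)=\int_{z_0}^\infty G((r,z')-y)\,dr$ lies in $C^1_b$ and increases with $y_0$. With our extension to negative times, (J) says that
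$$\frac d{dt}\int\Phi\,d\mu_t-\int\mathcal L\Phi\,d\mu_t\le0\quad\text{on }(-\infty,T).$$
The convolution of the left side with $\vartheta$ is $Q(\cdot,z)$. Thus
$$Q\le0,\qquad\partial_tm+\operatorname{div}(j+Q\mathbf e_0)=0,$$
where $\mathbf e_0$ is the unit vector in the energy direction.

Next,
$$\int Q\,dz'=\partial_t\int_{z_0}^\infty\!\!\int m\,dz'\,dr-\int j_0\,dz'.$$
Integrate first over $t\in(-1,S)$, where $0<S<T$, and then over $z_0$. Since $Q$ has a sign,
$$\int_{-1}^S\!\int|Q|=\int z_0\big(m(-1,z)-m(S,z)\big)\,dz+\int_{-1}^S\!\int j_0\le\int e\,d\mu_0+\int_0^S\!\!\int|g|\,d\mu_t\,dt.\tag{5}$$

A narrowly continuous probability solution of a continuity equation, whose velocity is locally Lipschitz and integrable against the solution, is transported by the flow of that velocity [3, Proposition 8.1.8]. So there is a random path $\mathbf z^k$ on $[-1,T)$, with density $m(t,\cdot)$ at time $t$, that solves
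$$\dot{\mathbf z}^k=\frac{j+Q\mathbf e_0}{m}(t,\mathbf z^k).$$

**Step 2: compactness.** Set the coordinates of $\mathbf z^k$ beyond $k$ equal to zero. For each $i$, the laws of $\mathbf z^k_i(-1)$ are tight. By (5) and the definition of $j$, the expected variation of $\mathbf z_i^k$ on $[-1,S]$ is bounded uniformly in $k$.

By the theorems of Helly and Prokhorov, a subsequence converges in law, in the countable product of copies of $L^1_{\rm loc}([-1,T))$, to a random path $\mathbf z$. Testing with bounded Lipschitz functions of time and finitely many coordinates gives
$$\mathbb E\int\phi(t,\mathbf z(t))\,dt=\iint\phi(t,y(u))\,d\mu_t\,dt.\tag{6}$$
This identity then holds for all Borel $\phi\ge0$.

Put $x=(\mathbf z_i)_{i\ge1}$. By (6), almost surely $x(t)\in X$ and $\mathbf z_0(t)=e(x(t))$ for almost every $t$. Also, almost surely, $\Lambda(\cdot,x)\in L^1_{\rm loc}(I)$.

**Step 3: the limit equations.** Fix $i$ and $\theta\in C_c^1(-1,S)$ with $|\theta|\le1$. If $i=0$, require $\theta\ge0$. For a bounded Lipschitz function $\beta$ of time and finitely many coordinates, the functional
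$$D_\beta(\mathbf z)=\min\Big\{1,\Big(-\int\big(\theta'\mathbf z_i+\theta\,\beta(t,\mathbf z)\big)\,dt\Big)^+\Big\}$$
is continuous. Since $Q\le0$, for large $k$ we have
$$\mathbb E D_\beta(\mathbf z^k)\le\int_{-1}^S\!\int|j_i-\beta m|\le\int_{-2}^S\!\int|b_i(s,u)-\beta(s,y(u))|\,d\mu_s\,ds+\frac{C_{\beta,S}}k .$$
Let $k\to\infty$. Then let $\beta(s,y(u))$ tend to $b_i(s,u)$ in $L^1(d\mu_s\,ds)$, and use (6). We obtain
$$-\int\theta'\mathbf z_i\,dt\le\int\theta\,b_i(t,x)\,dt\quad\text{almost surely.}$$

Using countably many $\theta$, we conclude that almost surely $e(x)'\le b_0(\cdot,x)$ and $x_i'=b_i(\cdot,x)$ for $i\ge1$. Hence $x$ has a continuous version, constant on $[-1,0]$. It extends to $T$ if $T\in I$, and it satisfies (4).

By (6), the law of $x(t)$ is $\mu_t$ for almost every $t$. By continuity this holds for every $t$. The law of $x$ is the required trajectory statistical solution.

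### Proof of B(3)

Let $\mathcal U_n=\{u\in\mathcal U:\int_I\omega\Lambda(t,u(t))\,dt<n\}$. This set is Borel in $\mathcal C$, hence Souslin in $\mathcal X$ as above. Since $\{a_\omega<n\}=\Pi_0\mathcal U_n$ for every real $n$, the function $a_\omega$ is $\mu_0$-measurable.

If the curve exists, choose $\omega$ with $\iint\omega\Lambda\,d\mu_t\,dt<\infty$. By B(2), this integral bounds $\int a_\omega\,d\mu_0$.

Conversely, for each integer $n\ge1$, use Theorem A to lift the restriction of $\mu_0$ to $\{n-1\le a_\omega<n\}$ to a measure on $\mathcal U_n$. The sum $\rho$ of these measures satisfies $\iint\omega\Lambda\,dt\,d\rho\le1+\int a_\omega\,d\mu_0$. Its marginals form an integrable curve, which satisfies (J) by B(2). ∎

## 3. An energy cascade

The notation of this section is independent of Section 2. For a divergence-free field $w$ and a pressure $\pi$ on $\mathbb R^3$, the *residual* is
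$$\mathcal R=\partial_tw+w\cdot\nabla w+\nabla\pi .$$

**Proposition 1.** *There are $p>1$, a divergence-free field $w$ and a pressure $\pi$ on some $[0,T_*)\times\mathbb R^3$ with the following properties. The field $w$ is continuous, smooth in space, and piecewise smooth in time on compact subintervals. The supports of $w(t)$ and $\pi(t)$ shrink to a point as $t\uparrow T_*$. Moreover,*
$$\lim_{t\uparrow T_*}\|w(t)\|_2=1,\qquad\nabla w\in L^2_tL^2_x,\qquad\mathcal R,\ \Delta w\in L^p_tL^2_x .$$

Steering an ideal fluid by forces that are small in the energy norm is an idea of Shnirelman [14]. Gluing building blocks in time to produce an energy jump follows Cheskidov and Luo [9].

Our building block works as follows. A thin swirling ring flies outward until almost all its energy is radial, and then makes a U-turn. It returns with its swirl confined to fine stripes, and stops at half its original radius. All its energy is then in the stripes. We gather them into a thinner and faster ring.

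### 3.1. The building block

Use cylindrical coordinates $(r,\theta,z)$. Fix an even function $a\in C^\infty(\mathbb R;[0,1])$ that is positive exactly on $(-1,1)$. Put $D=\{(x,\zeta):|\zeta|<a(x)\}$. For small $L>0$, and an integer $k$ to be fixed below, define
$$h=L^k,\qquad W_L=\frac1r\,\mathbf 1_D\Big(\frac{r^2-1}{2L},\frac zh\Big)e_\theta,\qquad m_L=(2\pi|D|Lh)^{1/2}.$$
Then $\|W_L\|_2=m_L(1+O(L))$.

A *path* is a divergence-free field together with a pressure, both compactly supported and smooth on each of finitely many consecutive closed time intervals. Jumps at the junctions are allowed. The *cost* of a path is $\int\|\mathcal R\|_2\,dt$ plus the sum of the $L^2$ norms of the velocity jumps.

**Lemma 2.** *There are $k$ and $c,C>0$ with the following property. For all small $L$ and all $\lambda\in[2^{-1/k},1]$, with $K=8\lambda^{-k-1}$, there is a path $w$ on an interval $[0,\tau]$ such that*
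$$\operatorname{cost}(w)+\|w(0)-W_L\|_2+\big\|w(\tau)-\sqrt K\,W_{\lambda L}(2(\cdot-e_z))\big\|_2\le CL^cm_L .$$
*The path has four smooth pieces. Its duration, the radius of its support, and the derivatives up to order two of $w$ and its pressure on each piece are bounded by $L^{-C}$.*

**Proof.** Set
$$\varepsilon=L^{2c},\qquad\delta=L^4,\qquad N=L^{1/2}/h,\qquad\kappa=\lambda/4,\qquad\beta=2\lambda^{-k},$$
where $c\le\frac12$ and $k\ge5$. Then $\beta\in[2,4]$, $K\in[8,32]$ and $\beta/K=\kappa$.

We write $C_\varepsilon$ for a quantity bounded by $C\varepsilon^{-C}$, and $M$ for one bounded by $CL^{-C}$. In both cases the exponents are **independent of $k$, $c$ and $\lambda$**. Only finitely many such quantities occur. We can therefore fix $k$ large and $c$ small so that, for small $L$,
$$hM\le L,\qquad C_\varepsilon L^{1/2}\le\varepsilon.\tag{7}$$

Choose the following smooth functions, with derivatives of each fixed order bounded by $C_\varepsilon$.

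* A cutoff $\eta\in C_c^\infty(D;[0,1])$, equal to $1$ on $D$ outside a set of area $O(\varepsilon)$.
* A $1$-periodic function $\gamma$, supported in $[0,1/K]$ modulo $1$, with $0\le\gamma\le C$, $\int_0^1\gamma^2=1$ and $\|\gamma-\sqrt K\|_{L^2(0,1/K)}\le C\varepsilon^{1/2}$.
* A $1$-periodic function $q$, with $\varepsilon\le q\le C$, $q=\beta$ on $[0,1/K]$, and $\int_{1/K}^1q\le C\varepsilon$.

All our fields are axisymmetric and have the form $w=v+(\Gamma/r)e_\theta$, with $v$ meridional. Writing $D_t=\partial_t+v\cdot\nabla$, we have
$$\mathcal R=D_tv-\frac{\Gamma^2}{r^3}e_r+\frac{D_t\Gamma}{r}e_\theta+\nabla\pi.\tag{8}$$

**Step 1: the profile of a slender body.** We construct a smooth $\Psi(x,\zeta)$, supported in $\{|x|\le2,\ |\zeta|\le2/\delta\}$, with $\Psi=\zeta$ on $D$ and with derivatives bounded by $M$. The function $U=\Psi_\zeta$ will satisfy $|U|\le C$ and
$$\|U-\mathbf 1_D\|_{L^2(\mathbb R^2)}+\|E\|_{L^2(\mathbb R^2)}\le C\delta^{1/2},\qquad E:=(U-1)U_x-\Psi_xU_\zeta.\tag{9}$$

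Fix a smooth $\Theta$ with $\Theta(s)=s$ for $s\le1$ and $\Theta$ constant for $s\ge2$. For $\zeta\ge0$ put
$$\Psi^0=a(x)+\delta\,\Theta\big((\zeta-a(x))/\delta\big).$$
This equals $\zeta$ for $0\le\zeta\le a(x)+\delta$, so its odd extension in $\zeta$ is smooth. With $U^0=\Psi^0_\zeta$, we have $\Psi^0_x=a'(1-U^0)$ and $U^0_x=-a'U^0_\zeta$ for $\zeta\ge0$. Hence the expression $E$ vanishes identically for $\Psi^0$.

Let $\chi$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\Psi=\chi(x)\chi(\delta\zeta)\Psi^0$. The functions $E$ and $U-\mathbf 1_D$ vanish outside three regions.

* On $\{|x|\le1,\ a\le|\zeta|\le a+2\delta\}$, of area $O(\delta)$, we have $E=0$ and $U=O(1)$.
* On $\{1\le|x|\le2,\ |\zeta|\le2\delta\}$, of area $O(\delta)$, we have $U,U_x=O(1)$, $\Psi_x=O(\delta)$ and $U_\zeta=O(1/\delta)$.
* On $\{|x|\le2,\ 1/\delta\le|\zeta|\le2/\delta\}$, of area $O(1/\delta)$, we have $U,U_x,U_\zeta=O(\delta)$ and $\Psi_x=O(1)$.

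This proves (9).

**Step 2: the track.** Put $R=1/\varepsilon$. In the $(r,z)$ half-plane take the following curve. It runs along $z=0$ from $r=\frac12$ to $r=2R$. It then makes a smooth U-turn of fixed shape in $r\ge2R$. Finally it runs along $z=1$ back to $r=\frac14$.

Parametrize it as $\mathbf c(\xi)$ with $|\mathbf c'|=1/r$. On the straight parts, $\xi=\pm r^2/2+\text{const}$. Let $\mathbf n(\xi)$ be the unit normal that equals $e_z$ on the first part. In the tubular coordinates $\mathbf c(\xi)+s\,\mathbf n(\xi)$, the volume element is $J\,d\xi\,ds\,d\theta$. Here $J$ is smooth, $J(\xi,0)=1$, and $J=1$ along the straight parts. The derivatives of $\mathbf c$, $\mathbf n$ and $J$ are bounded by $C_\varepsilon$.

Move a point $\mathbf c(\Xi(t))$, with radial coordinate $\varrho(t)$, along the track in three stages.

1. For $0\le t\le R$, let $\varrho(t)=\sqrt{1+t^2}$.
2. Continue at the constant speed $R/\sqrt{1+R^2}$ until the point reaches radius $\frac12\sqrt{1+R^2}$ on the return part. Call this time $t_1-R/2$.
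3. For $t_1-R/2\le t\le t_1$, let $\varrho(t)=\sqrt{\frac14+(t_1-t)^2}$.

The speeds match at the junctions, so $\Xi$ is $C^1$. Also $\Xi'(0)=\Xi'(t_1)=0$, and $t_1,|\Xi'|,|\Xi''|\le C_\varepsilon$. The acceleration of the point is
$$\Xi''\mathbf c'(\Xi)+\Xi'^2\mathbf c''(\Xi)=\ell^2\varrho^{-3}e_r+\alpha(t)\,\mathbf n(\Xi),\tag{10}$$
where $\ell=1,0,\frac12$ in the three stages and $\alpha$ is bounded. Note that $\int_0^{t_1}\ell^2\varrho^{-3}\,dt\le C$.

**Step 3: the meridional flow.** Put $x=(\xi-\Xi(t))/L$ and $\zeta=s/h$. For fields supported near the moving point, the norm $\|\cdot\|_*:=\|\cdot\|_2/m_L$ is comparable to the $L^2(dx\,d\zeta)$ norm.

Define $v$ by
$$D_t\xi=\frac{\Xi'U}{J},\qquad D_ts=-\frac hL\,\frac{\Xi'\Psi_x}{J}.$$
It is divergence-free, since $\partial_\xi(JD_t\xi)+\partial_s(JD_ts)=0$. It vanishes at $t=0$ and at $t=t_1$. In the scaled variables,
$$D_tx=\frac{\Xi'}L\Big(\frac UJ-1\Big),\qquad D_t\zeta=-\frac{\Xi'\Psi_x}{LJ}.\tag{11}$$

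On the support of $\Psi$, the function $J-1$ and its first derivatives in $(t,x,\zeta)$ are $O(hM)$. Consequently
$$D_t\xi=\Xi'U+O(hM),\qquad D_t^2\xi=\Xi''U+\frac{\Xi'^2}LE+O(hM),$$
while $s$, $D_ts$ and $D_t^2s$ are $O(hM)$. Since $D_tv=D_t^2(\mathbf c(\xi)+s\,\mathbf n(\xi))$, we get
$$D_tv=\Big(\Xi''U+\frac{\Xi'^2}LE\Big)\mathbf c'(\xi)+\Xi'^2U^2\mathbf c''(\xi)+O(hM).$$

The pressure $\pi_1=-h\alpha(t)\Psi$ satisfies $\nabla\pi_1=-\alpha U\mathbf n(\xi)+O(hM)$. All these terms are supported in a set of $(x,\zeta)$-area $O(1/\delta)$, on which $|\xi-\Xi|\le2L$. By (9), (10) and (7),
$$\big\|D_tv+\nabla\pi_1-\mathbf 1_D\,\ell^2\varrho^{-3}e_r\big\|_*\le C_\varepsilon\big(L+\delta^{1/2}/L\big)+hM\le C_\varepsilon L.\tag{12}$$

**Step 4: the swirl.** In the third stage, reverse the signs of $x$ and $\zeta$; this leaves $D$ unchanged. Then $x=(r^2-\varrho^2)/(2L)$ in both the first and third stages. In the three stages take, respectively,
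$$\Gamma=\eta(x,\zeta),\qquad\Gamma=0,\qquad\Gamma=\tfrac12\eta(x,\zeta)\gamma(Nx).$$

On the support of $\Gamma$ we have $U=J=1$ and $\Psi_x=0$. Thus $D_t\Gamma=0$ by (11). The two jumps occur at radius at least $R/2$, so their $\|\cdot\|_*$ norms are $O(\varepsilon)$. Also $\|w(0)-W_L\|_*\le C\varepsilon^{1/2}$.

Let $S$ be a bounded periodic primitive of $\gamma^2-1$. In the third stage add the pressure
$$\pi_2=\frac L{4N}\,\eta^2S(Nx)\,r^{-4},$$
and put $\pi_2=0$ in the other stages. Since $\partial_rx=r/L$, in the third stage
$$\nabla\pi_2=\tfrac14\eta^2\big(\gamma^2(Nx)-1\big)r^{-3}e_r+O\Big(C_\varepsilon\Big(\frac1N+\frac L{Nh}\Big)\Big)\mathbf 1_D .$$
Recall that $L/(Nh)=L^{1/2}$. It follows that in all three stages
$$\big\|\Gamma^2r^{-3}e_r-\nabla\pi_2-\mathbf 1_D\,\ell^2\varrho^{-3}e_r\big\|_*\le C\varepsilon^{1/2}\ell^2\varrho^{-3}+C_\varepsilon L^{1/2}.$$
Combine this with (8) and (12), and integrate in time. By (7), the cost on $[0,t_1]$ is at most $C\varepsilon^{1/2}m_L$.

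**Step 5: gathering the stripes.** From now on $x=(r^2-\frac14)/(2L)$ and $\zeta=(z-1)/h$. The volume element is $Lh\,dx\,d\zeta\,d\theta$. At time $t_1$ we have $v=0$ and $\Gamma=\Gamma_0:=\frac12\eta\,\gamma(Nx)$.

For $0\le\sigma\le1$ define
$$X_1(y)=\int_0^yq(Ny')\,dy',\qquad X_\sigma(y)=(1-\sigma)y+\sigma X_1(y),\qquad\mathcal T_\sigma(y,\zeta)=\Big(X_\sigma(y),\frac{\zeta}{X_\sigma'(y)}\Big).$$
We have $\varepsilon\le X_\sigma'\le C$. The maps $\mathcal T_\sigma$ preserve area. They are the flow of the field $(b,-b_x\zeta)$, where $b(\sigma,\cdot)=(X_1-\mathrm{id})\circ X_\sigma^{-1}$.

With $y=X_\sigma^{-1}(x)$,
$$b_x=\frac{q(Ny)-1}{1-\sigma+\sigma q(Ny)}.$$
For bounded $x$ we have $|y_x|+|y_\sigma|\le C_\varepsilon$, and therefore
$$|b|+|b_x|+|b_\sigma|\le C_\varepsilon,\qquad|b_{xx}|+|b_{x\sigma}|\le C_\varepsilon N.\tag{13}$$

On the support of $\Gamma_0$ we have $X_\sigma'=1-\sigma+\sigma\beta\ge1$. So the sets $\mathcal T_\sigma(\operatorname{supp}\Gamma_0)$ stay in a fixed rectangle. Let $\chi_1(x,\zeta)$ be a fixed cutoff equal to $1$ near this rectangle, and put $\psi=b\,\zeta\chi_1$.

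For $t_1\le t\le\tau:=t_1+\varepsilon$, set $\sigma=(t-t_1)/\varepsilon$ and define the flow by
$$D_tx=\psi_\zeta/\varepsilon,\qquad D_t\zeta=-\psi_x/\varepsilon,\qquad\Gamma=\Gamma_0\circ\mathcal T_\sigma^{-1},\qquad\pi=0 .$$
Then $v$ is divergence-free and $D_t\Gamma=0$.

The function $\psi_\zeta$ contains no derivative of $b$. Hence (13) gives
$$|D_tx|+|D_t\zeta|+|D_t^2x|\le C_\varepsilon,\qquad|D_t^2\zeta|\le C_\varepsilon N .$$
Since $r=(\frac14+2Lx)^{1/2}$ and $z=1+h\zeta$, we obtain
$$|v|\le C_\varepsilon L,\qquad|D_tv|\le C_\varepsilon(L+hN)\le C_\varepsilon L^{1/2}.$$
The centrifugal term in (8) is bounded by $C$ and acts for time $\varepsilon$. Everything is supported in a fixed $(x,\zeta)$-rectangle. So this piece costs at most $C\varepsilon m_L$, including the jump that switches $v$ on. Also $\|v(\tau)\|_*\le\varepsilon$.

**Step 6: the final state.** The target $\sqrt K\,W_{\lambda L}(2(\cdot-e_z))$ is a pure swirl with
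$$\Gamma=\tfrac12\sqrt K\,\mathbf 1_D(x/\kappa,\beta\zeta).$$

Let $\Sigma=\{y:Ny\in[0,1/K]\bmod1\}$. The mean of $q$ is $\kappa+O(\varepsilon)$, so $X_1(y)=\kappa y+O(\varepsilon|y|+1/N)$. By the choice of $q$, the complement of $X_1(\Sigma)$ has measure $O(\varepsilon)$ in any fixed bounded interval. The function $\Gamma(\tau)$ vanishes for $x$ in that complement.

For $x=X_1(y)$ with $y\in\Sigma$, we have
$$\Gamma(\tau,x,\zeta)=\tfrac12\eta(y,\beta\zeta)\gamma(Ny).$$
Replace successively $\gamma$ by $\sqrt K$, $\eta$ by $\mathbf 1_D$, and $y$ by $x/\kappa$. Each replacement changes the function by $O(\varepsilon^{1/2})$ in $L^2(dx\,d\zeta)$. For the last one we use $|y-x/\kappa|\le C\varepsilon$ and the Lipschitz continuity of $a$. Thus $w(\tau)$ is within $C\varepsilon^{1/2}m_L=CL^cm_L$ of the target.

The remaining polynomial bounds follow from the formulas, since all parameters are fixed powers of $L$. ∎

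### 3.2. Proof of Proposition 1

Fix $\lambda\in[2^{-1/k},1)$ and a small $L_0$. Put $L_n=\lambda^nL_0$ and $m_n=m_{L_n}\le1$. Then
$$m_{n+1}^2=(8/K)\,m_n^2.\tag{14}$$

Let $w_n$ be the path of Lemma 2 for $L_n$. Append to it a jump to $\sqrt K\,w_{n+1}(0,2(\cdot-e_z))$. By Lemma 2 and (14), this jump has norm at most $CL_n^cm_n$.

Replace each jump by linear interpolation, with zero pressure, over an inserted time interval of length $L_n^{C'}$. The time derivative contributes exactly the norm of the jump to the cost. The nonlinear term contributes at most $L_n^cm_n$ if $C'$ is a large enough constant.

We obtain continuous paths, still called $w_n$, on intervals $[0,\tau_n]$. Their residuals satisfy
$$\int_0^{\tau_n}\|\mathcal R_n\|_2\,dt\le CL_n^cm_n .$$
Moreover $\tau_n$, $1/m_n$, the support radius, $\sup_t\|\mathcal R_n\|_2$ and $\sup_t\|w_n\|_{H^2}$ are all bounded by $L_n^{-C}$, with $C$ independent of $\lambda$.

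Set $t_0=0$, $\mathbf x_0=0$, and
$$\omega_n=2^{5n/2}/m_n,\qquad t_{n+1}=t_n+\tau_n/\omega_n,\qquad\mathbf x_{n+1}=\mathbf x_n+2^{-n}e_z .$$
On $I_n=[t_n,t_{n+1}]$ define
$$w(t,\mathbf x)=\frac{2^{3n/2}}{m_n}\,w_n\big(\omega_n(t-t_n),\,2^n(\mathbf x-\mathbf x_n)\big).$$
This is a symmetry of the Euler equations, and we rescale the pressure accordingly. By (14), the pieces join continuously.

With a larger $C$, still independent of $\lambda$, we have
$$|I_n|\le2^{-5n/2}L_n^{-C},\qquad\int_{I_n}\|\mathcal R\|_2\,dt\le CL_n^c,$$
$$\sup_{I_n}\|\mathcal R\|_2\le2^{5n/2}L_n^{-C},\qquad\sup_{I_n}\big(\|\nabla w\|_2^2+\|\Delta w\|_2\big)\le4^nL_n^{-C}.$$

Now choose $\lambda<1$ so close to $1$ that $\lambda^{-2C}\le2^{1/4}$. Then $T_*=\lim t_n$ is finite, and the supports shrink to the point $2e_z$. The integrals over $I_n$ of $\|\mathcal R\|_2$, $\|\Delta w\|_2$ and $\|\nabla w\|_2^2$ decay geometrically. Their suprema grow at most geometrically. Since $\int\phi^p\le(\sup\phi)^{p-1}\int\phi$ for $\phi\ge0$, both $\mathcal R$ and $\Delta w$ lie in $L^p_tL^2_x$ for some $p\in(1,2)$.

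Finally, $\|w(t_n)\|_2=\|w_n(0)\|_2/m_n\to1$, and $\big|\frac d{dt}\|w\|_2\big|\le\|\mathcal R\|_2$. Hence $\|w(t)\|_2\to1$. ∎

## 4. Proof of Theorem C

**Before $T_*$.** Discard an initial time interval in Proposition 1 and shift time. We may then assume that $T_*$ is as small as we wish, and that the supports fit inside the periodic box. Extend $w$ periodically. It has mean zero, because it is divergence-free and was compactly supported.

On $(0,T_*)$ put
$$f=w_t+\nu Aw+B(w,w).$$
This is the Leray projection of $\mathcal R-\nu\Delta w$, so it belongs to $L^p(0,T_*;H)$. We may assume $\int_0^{T_*}|f|\,dt\le\frac1{20}$.

Let $u^1=w$ on $[0,T_*)$. Then $|u^1(t)|\to1$, while $u^1(t)\rightharpoonup0$ because the supports shrink to a point.

Fix a Stokes eigenfunction $\phi$ with $|\phi|=\frac14$. On $[0,T_*]$, let $u^2$ be a Leray–Hopf solution with datum $\phi$ and force $f$. Its energy inequality gives $|u^2(t)|\le\frac14+\frac1{20}=\frac3{10}$. Testing its equation with $\phi$ gives
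$$|(u^2(T_*)-\phi,\phi)|\le C_{\nu,\phi}T_*+\tfrac1{80}<|\phi|^2$$
when $T_*$ is small. Hence $u_*:=u^2(T_*)\ne0$.

**After $T_*$.** Put $T=2T_*$. Let $z$ be an unforced Leray–Hopf solution on $[T_*,T]$ with datum $u_*$. For a translation vector $\mathbf y$, define the reversed cascade
$$\tilde w(t,\mathbf x)=-\tfrac12\,w\big(T_*-\tfrac12(t-T_*),\,\mathbf x-\mathbf y\big),\qquad T_*<t\le T .$$
By Euler scaling, $\tilde w_t+B(\tilde w,\tilde w)$ belongs to $L^p(T_*,T;H)$. So does $A\tilde w$.

Integrating over $\mathbf y$ in the box and using Fubini's theorem,
$$\int\!\!\int_{T_*}^T\big(\|z\cdot\nabla\tilde w\|_2^2+\|\tilde w\cdot\nabla z\|_2^2\big)\,dt\,d\mathbf y\le\int_{T_*}^T\big(|z|^2\|\tilde w\|^2+|\tilde w|^2\|z\|^2\big)\,dt<\infty .$$
Fix $\mathbf y$ for which the inner integral is finite. On $(T_*,T]$ put
$$u^2=z+\tilde w,\qquad f=\tilde w_t+\nu A\tilde w+B(\tilde w,\tilde w)+B(z,\tilde w)+B(\tilde w,z).$$
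Then $f\in L^p(0,T;H)$.

Continue $u^1$ on $[T_*,T]$ by a Leray–Hopf solution with datum $0$ and force $f$. Both $u^1$ and $u^2$ are weakly continuous at $T_*$ and belong to $L^2(0,T;V)$. So both are weak solutions on $[0,T]$.

The solution $u^1$ satisfies the energy equality before $T_*$, its energy drops from $1$ to $0$ at $T_*$, and it satisfies the energy inequality from $T_*$ on. It is therefore a Leray–Hopf solution on $[0,T]$. This proves part 1.

**The energy of $u^2$.** On compact subintervals of $(T_*,T]$, the field $\tilde w$ is an admissible test function for $z$. Using $\langle B(u,u),u\rangle=0$ for $u\in V$, we find
$$\frac d{dt}\big(2(z,\tilde w)+|\tilde w|^2\big)=2(f,u^2)-2\nu\big(\|u^2\|^2-\|z\|^2\big).$$
Adding the energy inequality of $z$ gives $e(u^2)'\le g(\cdot,u^2)$ on $(T_*,T)$. The same inequality holds on $(0,T_*)$ by construction.

As $t\downarrow T_*$, we have $z\to u_*$ strongly, $\tilde w\rightharpoonup0$ and $|\tilde w|\to\frac12$. So the essential one-sided limits $E_\pm$ of $e(u^2)$ at $T_*$ satisfy
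$$0\le E_-\le\tfrac9{100}<\tfrac14<E_+=|u_*|^2+\tfrac14<1.\tag{15}$$

**The curve $\mu_t$ is a Foias–Prodi solution.** Integrability, boundedness of the energy and the Liouville equation hold because $u^1$ and $u^2$ are weak solutions in the energy class. Both solutions are strongly continuous at $t=0$, which gives the continuity condition there.

For $\psi$ as in (3), put
$$h(t)=\sum_{i=1}^2\Big(\psi(e(u^i(t)))-\int_0^t\psi'(e(u^i))\,g(\tau,u^i)\,d\tau\Big),$$
and extend $h$ by $h(0)$ to negative times. By (F2), $h'\le0$ on each side of $T_*$. By (15) and the monotonicity of $\psi$, the jump of $h$ at $T_*$ is
$$\psi(0)-\psi(1)+\psi(E_+)-\psi(E_-)\le0 .$$
Hence $h'\le0$ on the whole interval.

The function $h$ is lower semicontinuous. So (F1) gives (3) for $s=0$ and for every common Lebesgue point $s$ of $e(u^1)$ and $e(u^2)$. This set of times does not depend on $\psi$.

**The curve $\mu_t$ is not a Vishik–Fursikov solution.** Suppose that a measure on Leray–Hopf solutions has marginals $\mu_t$. With probability $\frac12$, its trajectory $u$ satisfies
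$$u(T_*)=u_*,\qquad u(t)\in\{u^1(t),u^2(t)\}\ \text{ for all rational }t\in[0,T].$$

As $t\to T_*$, we have $(u(t),u_*)\to|u_*|^2>0$, whereas $(u^1(t),u_*)\to0$. Therefore $u=u^2$ at all rational times near $T_*$. By weak continuity, $u=u^2$ on a neighbourhood of $T_*$.

By (15), the energy of $u$ jumps upward at $T_*$. This contradicts the Leray–Hopf energy inequality. ∎
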